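# Concave clique decompositions of proper local scoring rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawid, Lauritzen and Parry showed that the entropy of a homogeneous proper scoring rule, local with respect to a graph, is a sum of functions on the cliques. They left open when these functions can be chosen concave, so that the rule is assembled from proper rules on the cliques. We determine the graphs for which this is always possible. Starting from an edge, repeatedly adjoin any vertex with two neighbors among those already chosen. The condition is that every subgraph so obtained is chordal and has no induced $K_5$ minus an edge. It holds for the graphs underlying pseudo-likelihood and ratio matching, and it fails for some chordal graphs. We also prove the additive decomposition, with homogeneous terms, without differentiability or regularity assumptions, under a weaker condition on the neighborhoods that is sharp for undirected graphs.

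## 1. Introduction

Fix a finite sample space $\mathcal X$. We write $\mathcal A=(0,\infty)^{\mathcal X}$ for the unnormalized distributions and $\mathcal P\subset\mathcal A$ for the probability vectors. For $B\subseteq\mathcal X$, the restriction of $\alpha\in\mathcal A$ to $B$ is $\alpha_B$, its total there is $\alpha(B)$, and $\alpha_+=\alpha(\mathcal X)$. A *scoring rule* assigns a finite loss $S(x,q)$ to the forecast $q\in\mathcal P$ when $x$ occurs. It is *proper* if $\sum_xp_xS(x,q)$ is minimized at $q=p$, and *strictly proper* if the minimizer is unique. The minimum is the *entropy* $H(p)$.

Suppose $\mathcal X$ carries a graph $\mathcal G$. A rule that uses only the ratios of the probabilities at $x$ and its neighbors needs no normalizing constant. Pseudo-likelihood [Besag (1975)] and ratio matching [Hyvärinen (2007)] are examples. One way to construct such a rule is to score the conditional distribution on each clique by a proper rule and add the results. Our question is whether this construction gives them all.

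Dawid, Lauritzen and Parry (2012), henceforth DLP, obtained a partial converse. For continuously differentiable rules, and under a condition on the neighborhoods, they wrote a proper local rule as a multiple of the logarithmic score plus a homogeneous "key" rule. Their main result, Theorem 5.5, expresses the entropy of a key rule as a sum of clique functions. These can be taken $1$-homogeneous if the entropy is *regular*, meaning that it extends continuously to the closure of $\mathcal A$. To define proper rules the terms must also be concave. DLP doubted that this is always possible, but gave neither a counterexample nor a criterion. Kanamori and Takenouchi (2017) take convex local potentials as their starting point and study strict propriety of the resulting rules.

Related decompositions have been studied without homogeneity. A positive semidefinite matrix with a given sparsity pattern always splits into positive semidefinite clique terms precisely when the pattern is chordal [Griewank and Toint (1984), Agler et al. (1988)]. Griewank and Toint used this to study local convexification of partially separable functions. Kubjas et al. (2022, Section 8) ask the global question for log-concave graphical models. They give sufficient conditions, including results for twice differentiable functions on a restricted class of chordal graphs. The idea of moving a function of shared variables from one clique to another, which we use in Lemma 5.4, comes from this literature.

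For scoring rules, chordality turns out to be neither necessary nor sufficient. Theorem 5.8 gives the exact condition: every cycle satisfies it, whereas the chordal graph $K_5$ minus an edge does not. Theorem 5.2 strengthens the additive decomposition of DLP by removing differentiability and regularity and weakening the neighborhood condition.

Section 2 collects the facts we need about entropies. Section 3 introduces the conditions on the neighborhoods and the graph, and Section 4 illustrates them. Section 5 contains the theorems and their proofs.

## 2. Homogeneous proper scoring rules

### 2.1. Entropies

A function $f$ is *$h$-homogeneous* if $f(t\alpha)=t^hf(\alpha)$ for all $t>0$. We extend a rule and its entropy to $\mathcal A$ by
$$S(x,\alpha)=S(x,\alpha/\alpha_+),\qquad H(\alpha)=\sum_x\alpha_xS(x,\alpha).$$
If $S$ is proper, then $H$ is concave and $1$-homogeneous, and $S(\cdot,\alpha)$ is a supergradient of $H$ at $\alpha$. Conversely, a $0$-homogeneous choice of supergradients of a concave $1$-homogeneous function is a proper rule with that entropy [McCarthy (1956), Hendrickson and Buehler (1971)].

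Write $\partial_x=\partial/\partial\alpha_x$. We use three standard consequences of concavity [Rockafellar (1970), Sections 23 and 25].

- We have $\partial_xH=S(x,\cdot)$ almost everywhere, and hence in the sense of distributions.
- The rule $S$ is continuous if and only if $H$ is differentiable, in which case $H$ is $C^1$.
- If a finite sum of finite concave functions is differentiable at a point, so is each term.

The logarithmic score $-\ln p_x$ has entropy $H_{\log}(\alpha)=-\sum_x\alpha_x\ln(\alpha_x/\alpha_+)$. For $x\ne y$ it satisfies $\partial_x\partial_yH_{\log}=1/\alpha_+$.

### 2.2. Second derivatives

It is often convenient to work with the convex function $F=-H$. Derivatives of nonsmooth functions are always taken in the sense of distributions. In that sense, a continuous function is convex exactly when its second derivative in every fixed direction is nonnegative.

A $1$-homogeneous function can be written as $f(\alpha)=\alpha_xg(r)$, where $r_v=\alpha_v/\alpha_x$ for $v\ne x$. Then $f$ is convex if and only if $g$ is. For smooth $f$ and $u\in\mathbb R^{\mathcal X}$, differentiation gives
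$$
Q_f(\alpha;u):=\sum_{v,w}\alpha_vu_v\,\alpha_wu_w\,\partial_v\partial_wf(\alpha)=\alpha_x\,\sigma^{\mathrm T}g''(r)\,\sigma,\qquad \sigma_v=r_v(u_v-u_x).\tag{1}
$$
Thus $Q_f$ is $1$-homogeneous in $\alpha$, and is unchanged when a constant is added to $u$.

## 3. Local scoring rules

### 3.1. Locality

A *neighborhood system* $\mathcal N$ assigns to each $x$ a set $N_x\ni x$. A rule is *$\mathcal N$-local* if $S(x,p)$ depends on $p\in\mathcal P$ only through $p_{N_x}$. It is *homogeneous $\mathcal N$-local* if, more strongly, $S(x,\alpha)$ depends on $\alpha\in\mathcal A$ only through $\alpha_{N_x}$. The key rules of DLP have this stronger property, by their Lemma 5.2.

The *symmetric core* of $\mathcal N$ is the graph $\mathcal G$ joining distinct $x,y$ when $x\in N_y$ and $y\in N_x$. If each $N_x$ consists of $x$ and its neighbors in $\mathcal G$, we call $\mathcal N$ *symmetric* and speak of *$\mathcal G$-local* rules. A *clique* is a maximal complete set, and $\mathcal C$ denotes the set of cliques.

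Let $\bar{\mathcal G}$ be the complement of $\mathcal G$. Call two of its edges *linked* if they have the form $\{x,y\}$, $\{x,z\}$ with $y,z\notin N_x$.

**Condition 3.1.** The graph $\bar{\mathcal G}$ is connected and not bipartite, and any two of its edges are joined by a chain of linked edges.

For symmetric $\mathcal N$, the requirement on chains follows from connectedness.

Condition 5.1 of DLP asks for points $y_1,y_2$ such that $\rho_1\cap\rho_2=\varnothing$ and $\rho_1\cup\rho_2\ne\mathcal X$, where $\rho_i$ is the union of the neighborhoods containing $y_i$. This implies Condition 3.1. To see it, take $w\notin\rho_1\cup\rho_2$. No neighborhood contains two of $y_1,y_2,w$, so these points form a triangle of mutually linked edges of $\bar{\mathcal G}$. Given any $x$, choose $i$ with $x\notin\rho_i$. Then $x\notin N_{y_i}$ and $y_i\notin N_x$. Hence $\{x,y_i\}$ is an edge of $\bar{\mathcal G}$, linked to $\{y_i,w\}$ and to every $\{x,y\}$ with $y\notin N_x$.

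The implication is strict. The cubes $\{0,1\}^k$ with $k=3,4,5$ satisfy Condition 3.1 but not the condition of DLP.

### 3.2. The closure of an edge

Call $U\subseteq\mathcal X$ *closed* if each vertex outside $U$ has at most one neighbor in $U$. A closed set containing two vertices of a complete set contains all of it.

Every edge $e$ lies in a smallest closed set $[e]$, its *closure*. To find it, begin with the ends of $e$ and adjoin, one at a time, vertices having at least two neighbors in the current set. This is the process known as two-neighbor bootstrap percolation. We call any set reached in this way a *stage*, and identify vertex sets with the subgraphs they induce.

A graph is *chordal* if it has no induced cycle of length at least four. Write $K_n^-$ for the complete graph on $n$ vertices with one edge removed.

**Condition 3.2.** For every edge $e$ of $\mathcal G$, the closure $[e]$ is chordal and has no induced $K_5^-$.

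The cliques of a chordal graph can be arranged in a *junction tree*, in which the cliques containing any given vertex form a subtree [see Blair and Peyton (1993)]. Delete an edge $CC'$ of this tree, and let $V,V'$ be the unions of the cliques on the two sides. Then $V\cap V'=C\cap C'$, and every complete set lies in $V$ or in $V'$.

**Lemma 3.1.** *Let $U$ be a chordal stage with no induced $K_5^-$. Adjacent cliques in a junction tree of $U$ share exactly two vertices. Moreover:*

*(a) $U$ has an ordering $v_1,v_2,\dots$ in which $v_1,v_2$ are adjacent and every later vertex forms a triangle with two earlier ones;*

*(b) $U\subseteq[e]$ for every edge $e$ within $U$.*

*Proof.* A stage is connected. It remains so after deletion of any one vertex, because each adjoined vertex retains an earlier neighbor. For adjacent cliques $C,C'$, the set $C\cap C'$ separates the nonempty sets $C\setminus C'$ and $C'\setminus C$, so $|C\cap C'|\ge2$. Three vertices of $C\cap C'$, with one vertex from each difference, would induce $K_5^-$. Hence $|C\cap C'|=2$.

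For (a), root the tree and list the new vertices of each clique after those of its parent. For (b), note that $[e]$ contains a clique of $U$, and with any clique it contains the adjacent ones. ∎

## 4. Examples

### 4.1. Graphs

**Example 4.1 (Lattices and product spaces).** If $\mathcal G$ has no induced $K_4^-$, every clique is closed, so Condition 3.2 holds. This covers all triangle-free graphs, including paths, cycles of length at least four and rectangular lattices.

It also covers $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_k$, with two points adjacent when they differ in exactly one coordinate. Here the cliques are the coordinate lines, and a point off a line has at most one neighbor on it.

**Example 4.2 (Wider neighborhoods).** On $\{1,\dots,n\}$, join distinct $x,y$ when $|x-y|\le m$. This graph is chordal. Condition 3.2 holds for $m\le2$. It fails for $m\ge3$ and $n\ge m+2$, since $1$, $m+2$ and three points between them induce $K_5^-$.

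For $m=2$ on the integers modulo $n\ge6$, the closure of $\{0,1\}$ is the whole graph. This is not chordal, so the condition fails.

**Example 4.3.** Join the two nonadjacent vertices of $K_4^-$ by a new path. Condition 3.2 fails if the path has two edges, and holds if it has three or more.

### 4.2. Scoring rules

The next two examples explain the form of our results.

**Example 4.4 (Ties).** Let $\mathcal G=K_4^-$ have vertices $x,y,a,b$, with $a,b$ nonadjacent. Put $S(a,\alpha)=S(b,\alpha)=0$ and $S(y,\alpha)=-S(x,\alpha)=\theta$. Here $\theta=\operatorname{sign}(\alpha_x-\alpha_y)$ if $\alpha_x\ne\alpha_y$, and $\theta=\min(1,\alpha_a/\alpha_b)$ otherwise.

This rule is proper and homogeneous $\mathcal G$-local, with entropy $-|\alpha_x-\alpha_y|$. Yet $S(x,\cdot)$ is not a sum of clique functions. For discontinuous rules, therefore, it is the entropy that should be decomposed.

**Example 4.5 (Merged outcomes).** For adjacent $x,y$, let $S(x,p)=S(y,p)=-\ln(p_x+p_y)$, and let $S(v,p)=-\ln p_v$ for all other $v$. This rule is proper and $\mathcal G$-local. Its entropy is $H_{\log}(\alpha)-H_{\log}(\alpha_x,\alpha_y)$, and the second term is not concave. So subtracting the logarithmic score can destroy propriety, and we pose the concavity question for homogeneous local rules.

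## 5. Characterizing local scoring rules

### 5.1. Homogeneous clique terms

**Lemma 5.1.** *Let $F$ be continuous and $1$-homogeneous on $\mathcal A$, with $\partial_x\partial_yF=0$ for all distinct nonadjacent $x,y$. Then $F=\sum_{C\in\mathcal C}f_C(\alpha_C)$ with each $f_C$ continuous and $1$-homogeneous. If $F$ is $C^k$, the $f_C$ can be chosen $C^k$.*

*Proof.* We begin with the Möbius inversion of Grimmett (1973), as in DLP. By mollification, mixed second differences of $F$ in nonadjacent variables vanish. Put
$$g_B(\alpha_B)=\sum_{A\subseteq B}(-1)^{|B\setminus A|}F(\alpha_A,\mathbf 1_{\mathcal X\setminus A}).$$
Then $F=\sum_Bg_B$. If $B$ contains two nonadjacent vertices, $g_B$ is a signed sum of such differences and vanishes. So only complete sets occur.

Define $Tg(\alpha)=g(2\alpha)/2$. For any continuous $r(\alpha_B)$, the equation $(T-1)\tilde r=r$ has a continuous solution $\tilde r(\alpha_B)$. If $B=\varnothing$, take $\tilde r=-2r$. Otherwise choose $x\in B$ and a smooth $\chi(\alpha_x)$ equal to $0$ for $\alpha_x\le1$ and to $1$ for $\alpha_x\ge2$, and take
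$$\tilde r=\sum_{n\ge1}T^{-n}(\chi r)-\sum_{n\ge0}T^n\{(1-\chi)r\}.$$
Both sums are locally finite, and they telescope under $T-1$.

We claim that if $TF=F$ and $F=\sum_{B\in\mathcal B}g_B(\alpha_B)$, where $\mathcal B$ is closed under taking subsets, then the terms can be chosen $T$-invariant. We use induction on $|\mathcal B|$, the case $\mathcal B=\{\varnothing\}$ being trivial. Let $C$ be maximal in $\mathcal B$. Setting the variables outside $C$ equal to $1$ in $\sum_B(T-1)g_B=0$ gives
$$(T-1)g_C=\sum_{B\subsetneq C}r_B(\alpha_B)$$
for continuous functions $r_B$. Hence $g=g_C-\sum_{B\subsetneq C}\tilde r_B$ is $T$-invariant. The function $F-g$ is $T$-invariant and is a sum over $\mathcal B\setminus\{C\}$, so the claim follows.

Apply the claim to the family of complete sets, and replace each invariant term $g$ by
$$\frac1{\ln2}\int_1^2\frac{g(t\alpha)}{t}\,\frac{dt}t .$$
This is the average of $g(t\alpha)/t$ over one period in $\ln t$, so it is $1$-homogeneous. The same operation leaves $F$ unchanged. Finally, assign each complete set to a clique containing it. Every step preserves the class $C^k$. ∎

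**Theorem 5.2.** *Let $S$ be a proper $\mathcal N$-local scoring rule, and let $\mathcal G$ be the symmetric core of $\mathcal N$. Suppose that $S$ is homogeneous $\mathcal N$-local or that Condition 3.1 holds. Then*
$$
H(\alpha)=\lambda H_{\log}(\alpha)+\sum_{C\in\mathcal C}h_C(\alpha_C),\tag{2}
$$
*where $\lambda\in\mathbb R$, with $\lambda=0$ in the homogeneous case, and each $h_C$ is continuous and $1$-homogeneous. If $S$ is continuous, the $h_C$ can be chosen $C^1$, and then*
$$S(x,p)=-\lambda\ln p_x+\sum_{C\ni x}\partial_xh_C(p_C).$$
*Conversely, if $\mathcal N$ is symmetric, $\mathcal G$ is not complete and Condition 3.1 fails, then some smooth proper $\mathcal G$-local rule has no representation (2).*

*Proof.* In the homogeneous case, $\partial_y\partial_xH=0$ whenever $y\notin N_x$, and Lemma 5.1 applies.

Now assume Condition 3.1. For $y,z\notin N_x$, transferring mass between $y$ and $z$ changes neither $\alpha_{N_x}$ nor $\alpha_+$, and hence does not change $S(x,\alpha)$. Thus $\partial_x\partial_yH=\partial_x\partial_zH$. Following chains of linked edges, we find that $\partial_x\partial_yH$ is the same distribution $\mu$ for all edges $\{x,y\}$ of $\bar{\mathcal G}$.

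For any two edges $\{x,y\},\{x,z\}$ of $\bar{\mathcal G}$,
$$\partial_y\mu=\partial_x\partial_y\partial_zH=\partial_z\mu .$$
In a connected nonbipartite graph, any two vertices are joined by a walk of even length. So all first derivatives of $\mu$ agree. Since $\mu$ is homogeneous of order $-1$, Euler's identity gives $\alpha_+\partial_v\mu=-\mu$ for every $v$. Therefore $\alpha_+\mu$ is a constant $\lambda$. Lemma 5.1, applied to $H-\lambda H_{\log}$, proves (2). If $S$ is continuous, then $H$ is $C^1$ and we may differentiate (2).

For the converse, observe that (2) forces $\partial_x\partial_yH=\lambda/\alpha_+$ for nonadjacent $x,y$.

If $\bar{\mathcal G}$ is disconnected, choose a component $K$ containing an edge and a vertex $v\notin K$, and put $H=-\alpha(K)^2/\alpha_v$. Its gradient is $\mathcal G$-local, because $K\subseteq N_v$ and, for $x\in K$, we have $\mathcal X\setminus K\subseteq N_x$ and $p(K)=1-p(\mathcal X\setminus K)$.

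If $\bar{\mathcal G}$ is connected and bipartite, with parts $A,B$, put $H=-\alpha(A)^2/\alpha(B)$. Its gradient is $\mathcal G$-local, because $A$ and $B$ are complete in $\mathcal G$ and $p(A)+p(B)=1$.

Both functions are concave and $1$-homogeneous. Their mixed derivatives along an edge of $\bar{\mathcal G}$ (within $K$ in the first case) are $-2/\alpha_v$ and $2\alpha(A)/\alpha(B)^2$. Neither is a multiple of $1/\alpha_+$. ∎

### 5.2. Concave clique terms

The first step shows that homogeneity isolates the terms belonging to a closed set.

**Lemma 5.3.** *Let $F=\sum_{C\in\mathcal C}f_C(\alpha_C)$ be convex, with each $f_C$ $1$-homogeneous. If $U$ is nonempty and closed, then $F_U=\sum_{C\subseteq U}f_C$ is convex.*

*Proof.* For $z\notin U$, let $\pi(z)$ be the neighbor of $z$ in $U$ if there is one, and an arbitrary vertex of $U$ otherwise. For $\varepsilon>0$, substitute $\alpha_z=\varepsilon\alpha_{\pi(z)}$ for all $z\notin U$. This substitution is linear, so it turns $F$ into a convex function of $\alpha_U$.

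A clique $C\not\subseteq U$ meets $U$ in at most one vertex. If $C\cap U=\{x\}$, its term becomes $\alpha_xf_C(1,\varepsilon,\dots,\varepsilon)$, which is linear in $\alpha_U$. If $C\cap U=\varnothing$, its term becomes $\varepsilon f_C((\alpha_{\pi(z)})_{z\in C})$. Discarding the linear terms, we find that $F_U+\varepsilon R$ is convex for a finite function $R$ independent of $\varepsilon$. Let $\varepsilon\to0$. ∎

The same substitution shows that $\lambda\ge0$ in (2) if some two nonadjacent vertices $x,y$ have no common neighbor, as happens under the condition of DLP. Indeed, with $U=\{x,y\}$ the limit is $\lambda H_{\log}(\alpha_x,\alpha_y)$, which must be concave.

The second step splits a convex function across one shared variable, with no smoothness assumption.

**Lemma 5.4.** *Let $f(a,t)$ and $g(b,t)$ be continuous, where $t>0$ and $a,b$ range over open positive orthants. If $f(a,t)+g(b,t)$ is convex in $(a,b,t)$, there is a continuous $\varphi(t)$ such that $f-\varphi$ and $g+\varphi$ are convex.*

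*Proof.* For each pair $i=(\xi,K)$, consisting of a vector $\xi$ and a nonempty compact convex subset $K$ of the domain of $a$, define
$$f_i(t)=\min_{a\in K}\{f(a,t)-\xi\cdot a\}.$$
Define $g_j$ in the same way. These functions are continuous. Each $f_i+g_j$ is convex, being a partial minimum of a convex function.

Fix $j_0$. The second derivatives $\mu_i=(f_i+g_{j_0})''$ are nonnegative Radon measures on $(0,\infty)$. In the space of real Radon measures, every nonempty family that is bounded below has a greatest lower bound [Bourbaki (2004), Chapter III, §1]. Let $\mu=\inf_i\mu_i\ge0$, choose a convex $\psi$ with $\psi''=\mu$, and set $\varphi=\psi-g_{j_0}$.

Then $(f_i-\varphi)''=\mu_i-\mu\ge0$ for every $i$. For each $j$, the real Radon measure
$$\nu_j=(g_{j_0}-g_j)''=\mu_i-(f_i+g_j)''$$
is at most $\mu_i$ for every $i$, and hence at most $\mu$. So $(g_j+\varphi)''=\mu-\nu_j\ge0$. Thus all $f_i-\varphi$ and all $g_j+\varphi$ are convex.

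Let $(a,t)$ be the midpoint of $(a_0,t_0)$ and $(a_1,t_1)$. The function $f(\cdot,t)$ is convex. Let $\xi$ be a subgradient of it at $a$, let $K$ be the segment from $a_0$ to $a_1$, and put $i=(\xi,K)$. Then
$$
f(a,t)-\xi\cdot a-\varphi(t)=(f_i-\varphi)(t)\le\frac12\sum_{l=0}^1(f_i-\varphi)(t_l)\le\frac12\sum_{l=0}^1\{f(a_l,t_l)-\xi\cdot a_l-\varphi(t_l)\}.
$$
The linear terms cancel. So the continuous function $f-\varphi$ is midpoint convex, and hence convex. The same argument applies to $g+\varphi$. ∎

**Lemma 5.5.** *Under Condition 3.2, every convex function $F$ satisfying the hypotheses of Lemma 5.1 is a sum of convex $1$-homogeneous functions on the cliques.*

*Proof.* Write $F=\sum_Cf_C$ as in Lemma 5.1. The terms for isolated vertices are linear. Every other clique contains an edge and lies in its closure. By Lemma 3.1(b), closures sharing an edge coincide, so each such clique lies in exactly one closure. It therefore suffices to decompose $F_U$ for each closure $U$. This function is convex by Lemma 5.3.

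The cliques of $U$ are the cliques of $\mathcal G$ contained in $U$. Arrange them in a junction tree. If there is only one, we are done. Otherwise let $C$ be a leaf with neighbor $C'$, so that $C\cap C'=\{x,y\}$ by Lemma 3.1. The only variables shared by $f_C$ and $F_U-f_C$ are $\alpha_x$ and $\alpha_y$.

Set $\alpha_y=1$ and apply Lemma 5.4 with $t=\alpha_x$. With $\Phi=\alpha_y\varphi(\alpha_x/\alpha_y)$, both $f_C-\Phi$ and $F_U-f_C+\Phi$ are convex and $1$-homogeneous. Absorb $\Phi$ into $f_{C'}$, delete the leaf and repeat. ∎

### 5.3. Two obstructions

Call a function on $\mathcal A$ an *obstruction* if it is convex and is a sum of $C^\infty$, $1$-homogeneous functions on complete sets, but is not a sum of finite convex functions on the cliques, homogeneous or otherwise. If $F$ is an obstruction, then $-\nabla F$ is a smooth homogeneous $\mathcal G$-local proper rule.

The first construction exploits the fact that symmetric matrices, unlike measures, do not form a lattice [compare Kadison (1951)].

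**Lemma 5.6.** *If $\mathcal G$ has an induced $K_5^-$, there is an obstruction.*

*Proof.* Label its vertices $0,1,2,a,b$, with $a,b$ nonadjacent. Put
$$s_i=\frac{\alpha_i}{\alpha_0}-1\quad(i=1,2),\qquad s_\pm=\frac{s_1\pm s_2}{\sqrt2},\qquad \xi=\frac{\alpha_a}{\alpha_0}-1,\qquad\eta=\frac{\alpha_b}{\alpha_0}-1 .$$
With $s=(s_1,s_2)$, define $F=\alpha_0(f+g)$, where
$$
f(s,\xi)=\ln\bigl(e^{s_1^2+6\xi}+e^{s_2^2}\bigr),\qquad g(s,\eta)=\ln\bigl(e^{s_+^2+6\eta}+e^{s_-^2}\bigr)-\tfrac14|s|^2 .
$$

The function $(y,y')\mapsto\ln(e^y+e^{y'})$ is convex, and its gradient is a probability vector. So the second derivative of $f+g$ in a direction with $s$-component $\sigma$ is at least
$$2\{\theta\sigma_1^2+(1-\theta)\sigma_2^2+\theta'\sigma_+^2+(1-\theta')\sigma_-^2\}-\tfrac12|\sigma|^2$$
for some $\theta,\theta'\in(0,1)$. By the Cauchy–Schwarz inequality, the expression in braces satisfies
$$|\sigma|^2+(\theta-\tfrac12)(\sigma_1^2-\sigma_2^2)+(\theta'-\tfrac12)\,2\sigma_1\sigma_2\ \ge\ (1-1/\sqrt2)|\sigma|^2 .$$
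Since $2-\sqrt2>1/2$, the function $F$ is convex.

Suppose $F$ is a sum of convex clique functions. Set $\alpha_0$ and all variables outside the five vertices equal to $1$. No clique contains both $a$ and $b$, so $f+g=\tilde f(s,\xi)+\tilde g(s,\eta)$ with $\tilde f,\tilde g$ convex. Then $\varphi=f-\tilde f=\tilde g-g$ is a continuous function of $s$ alone.

Use subscripts $1,2,+,-$ for derivatives along the corresponding coordinates of $s$. Convexity of $f-\varphi$ and $g+\varphi$ in $s$, with $\xi,\eta$ fixed at $\pm\frac12$, gives
$$
-g_{++}(s,-\tfrac12)-g_{--}(s,\tfrac12)\ \le\ \varphi_{++}+\varphi_{--}=\varphi_{11}+\varphi_{22}\ \le\ f_{11}(s,-\tfrac12)+f_{22}(s,\tfrac12)
$$
as distributions. The outer expressions are continuous, so they are ordered pointwise. At $s=0$ this says
$$
1-\frac4{1+e^3}\le\frac4{1+e^3},\tag{3}
$$
which is false. ∎

The second construction is certified by a matrix that is positive semidefinite on each clique, an object familiar from matrix completion [Grone et al. (1984)]. Such a matrix tests the Hessian at one point. The main difficulty is to realize a suitable Hessian by a function that is convex on all of $\mathcal A$, even when some coordinates are much smaller than others.

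**Lemma 5.7.** *If $\mathcal G$ has no induced $K_5^-$ but some closure is not chordal, there is an obstruction.*

*Proof.* In building that closure we meet a chordal stage $U$ and a vertex $z$ such that $U\cup\{z\}$ is not chordal. An induced cycle of length at least four in this set passes through $z$. Let $a,d$ be the neighbors of $z$ on the cycle. They are nonadjacent, and are joined in $U$ by a path whose interior contains no neighbor of $z$.

In a junction tree of $U$, delete an edge separating the cliques containing $a$ from those containing $d$. This gives $U=V\cup V'$ with $a\in V\setminus V'$ and $d\in V'\setminus V$. By Lemma 3.1, $V\cap V'$ consists of two vertices $m,m'$. The path must visit one of them, say $m'$, which is therefore not adjacent to $z$. Choose distinct real numbers $c_v$, $v\in U$, with
$$c_a=1,\qquad c_d=-1,\qquad c_m=0 .$$

*Construction.* Order $U$ as in Lemma 3.1(a). For each $w\in U\setminus\{v_1,v_2\}$, choose earlier vertices $x,y$ forming a triangle with $w$, and define
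$$
f_w=\alpha_x\{|s|^4+(s_2-\gamma s_1)^2\},\qquad s=\Bigl(\frac{\alpha_y}{\alpha_x}-1,\ \frac{\alpha_w}{\alpha_x}-1\Bigr),\qquad\gamma=\frac{c_w-c_x}{c_y-c_x}.
$$
For $v\in\{a,d\}$, define $k_v=\alpha_v^2/\alpha_z+\alpha_z^2/\alpha_v$. These functions are convex and $1$-homogeneous. The Hessian of $|s|^4$ is at least $4|s|^2I$, so (1) gives
$$
Q_{f_w}(\alpha;u)\ge\alpha_x\{4|s|^2\sigma_1^2+2(\sigma_2-\gamma\sigma_1)^2\},\tag{4}
$$
where $\sigma_1=(1+s_1)(u_y-u_x)$ and $\sigma_2=(1+s_2)(u_w-u_x)$. Also, with $r=\alpha_z/\alpha_v$,
$$
Q_{k_v}(\alpha;u)=2\alpha_v(r^2+r^{-1})(u_z-u_v)^2\ge2\alpha_v(u_z-u_v)^2.\tag{5}
$$

Let $F_0=\sum_wf_w+k_a+k_d$. We claim that, for some $\kappa>0$,
$$
Q_{F_0}(\alpha;u)\ge\kappa\,\alpha_{v_1}(u_{v_2}-u_{v_1})^2\qquad\text{whenever }\tfrac12\le\alpha_{v_2}/\alpha_{v_1}\le2 .\tag{6}
$$
Suppose not. After rescaling $\alpha$, and rescaling and shifting $u$, there is a sequence of pairs $(\alpha,u)$ with
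$$\alpha_{v_1}=1,\qquad \alpha_{v_2}\in[\tfrac12,2],\qquad u_{v_1}=c_{v_1},\qquad u_{v_2}=c_{v_2},\qquad Q_{F_0}(\alpha;u)\to0 .$$
Each nonnegative summand of $Q_{F_0}$ then tends to zero.

We show by induction along the ordering that, for every $w\in U$, $\alpha_w$ stays in a compact subset of $(0,\infty)$ and $u_w\to c_w$. This holds for $v_1$ and $v_2$. Suppose it holds for the vertices $x,y$ chosen for $w$. Since $c_x\ne c_y$, the quantity $\sigma_1$ is eventually bounded away from zero. The first term in (4) then forces $s\to0$. Hence $\alpha_w/\alpha_x\to1$ and $\sigma_1\to c_y-c_x$. The second term forces $\sigma_2\to c_w-c_x$, so $u_w\to c_w$. This completes the induction.

Now (5) gives both $u_z\to c_a=1$ and $u_z\to c_d=-1$. This contradiction proves (6).

Choose a smooth $\beta$ supported in $[\frac12,2]$ with $\beta''(1)>0$. Take $\delta>0$ with $\delta\max_rr^2|\beta''(r)|\le\kappa$, and set
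$$F=F_0-\delta\,\alpha_{v_1}\beta(\alpha_{v_2}/\alpha_{v_1}).$$
By (1) and (6), $F$ is convex.

*Nondecomposability.* Put $c_v=0$ for $v\notin U\cup\{z\}$. Define a symmetric matrix $Y$ by $Y_{xy}=c_xc_y$ for $x,y\ne z$, by $Y_{zz}=1$, and, for $v\ne z$, by
$$Y_{zv}=\begin{cases}c_v,&v\in V,\\-c_v,&v\notin V.\end{cases}$$
On each complete set $B$, the matrix $Y$ has the form $uu^{\mathrm T}$ with $u_v=c_v$ for $v\ne z$. This is clear if $z\notin B$. If $z\in B$ and $B\cap U\subseteq V$, take $u_z=1$. In the remaining case $z\in B$ and $B\cap U\subseteq V'\setminus\{m'\}$, and $u_z=-1$ works because $c_m=0$.

Thus the operator $L=\sum_{x,y}Y_{xy}\partial_x\partial_y$ acts on any function of $\alpha_B$ as a second directional derivative. If $F$ were a sum of convex clique functions, we would have $LF\ge0$ as a distribution, and hence pointwise.

Evaluate at $\alpha=\mathbf 1$. For $f_w$ we have $s=0$ and $\sigma_2=\gamma\sigma_1$, so $Lf_w(\mathbf 1)=0$. For $k_a$ and $k_d$ the relevant directions have $u_z=u_a=1$ and $u_z=u_d=-1$, respectively, so these terms vanish by (5). Consequently
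$$
LF(\mathbf 1)=-\delta\beta''(1)(c_{v_2}-c_{v_1})^2<0,\tag{7}
$$
and $F$ is an obstruction. ∎

### 5.4. The characterization

**Theorem 5.8.** *For a graph $\mathcal G$ on $\mathcal X$, the following are equivalent.*

*(i) The closure of every edge is chordal and has no induced $K_5^-$.*

*(ii) The entropy of every homogeneous $\mathcal G$-local proper scoring rule can be written as $H=\sum_{C\in\mathcal C}h_C(\alpha_C)$ with each $h_C$ concave and $1$-homogeneous.*

*(iii) Every continuous homogeneous $\mathcal G$-local proper scoring rule has the form*
$$S(x,p)=\sum_{C\in\mathcal C:\,x\in C}S_C\bigl(x,\ p_C/p(C)\bigr),$$
*where each $S_C$ is a continuous proper scoring rule on the sample space $C$.*

*(iv) The entropy of every $C^\infty$ homogeneous $\mathcal G$-local proper scoring rule is a sum of concave functions on the cliques.*

*If $\mathcal G$ is connected, (iv) may be restricted to strictly proper rules.*

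*Proof.* Lemma 5.5, applied to $F=-H$, shows that (i) implies (ii).

Assume (ii), and let $S$ be continuous. Then $H$ is differentiable, and therefore so is each concave term $h_C$. The gradients $S_C=\nabla h_C$ are continuous proper rules, and they sum to $S$. This gives (iii).

Under (iii), $H$ is the sum of the $1$-homogeneous entropies of the $S_C$, which gives (iv). If (i) fails, Lemma 5.6 or Lemma 5.7 provides an obstruction, so (iv) fails.

For the last assertion, let $R=\sum\alpha_x^2/\alpha_y$, with one term for each edge $\{x,y\}$. If $\mathcal G$ is connected, (1) shows that $Q_R(\alpha;u)>0$ unless $u$ is constant. So $R$ is strictly convex on $\mathcal P$. Adding $\varepsilon R$ to either obstruction changes the quantities in (3) or (7) by $O(\varepsilon)$. For small $\varepsilon>0$ it therefore remains an obstruction, and its rule is strictly proper. ∎

By Example 4.1, the construction for product spaces in Section 4.2 of DLP is exhaustive.

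**Corollary 5.9.** *Let $S$ be a continuous proper scoring rule on $\mathcal X_1\times\dots\times\mathcal X_k$. Suppose $S(x,P)$ depends on $P$ only through the conditional distributions $P_i(\cdot\mid x^{\setminus i})$ of each coordinate given the observed values $x^{\setminus i}$ of the others. Then*
$$S(x,P)=\sum_{i=1}^kS_{i,x^{\setminus i}}\{x_i,P_i(\cdot\mid x^{\setminus i})\}$$
*for proper scoring rules $S_{i,x^{\setminus i}}$ on $\mathcal X_i$.*

The theorem also settles the corresponding question without homogeneity, for finite functions on an orthant. A *block graph* is a chordal graph with no induced $K_4^-$.

**Corollary 5.10.** *Let $\mathcal K$ be a graph on a finite set $W$. Every convex function on $(0,\infty)^W$ that is a sum of clique functions is a sum of convex clique functions if and only if $\mathcal K$ is a block graph.*

*Proof.* Form $\mathcal G$ by adding a vertex $0$ adjacent to all of $W$. The correspondence $F(\alpha)=\alpha_0g(\alpha_W/\alpha_0)$ preserves convexity, and matches clique functions of $\mathcal K$ with $1$-homogeneous clique functions of $\mathcal G$. The closures of edges of $\mathcal G$ are the components of $\mathcal K$ with $0$ adjoined. So Condition 3.2 holds exactly when $\mathcal K$ is a block graph. Now apply Lemmas 5.5–5.7. ∎

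## 6. Summary and discussion

The entropy of a homogeneous local proper rule is always a sum of $1$-homogeneous clique terms, whatever the graph and however irregular the rule. These terms can always be made concave exactly when Condition 3.2 holds, a property that can be checked in polynomial time. On such graphs, adding proper rules on the cliques produces every continuous homogeneous local proper rule. On every other graph, that construction misses some smooth rules.

Two questions remain. When Condition 3.2 fails, we have no direct description of the whole cone of concave entropies. Example 4.5 shows that a similar description is needed when a logarithmic term is present. It would also be of interest to know whether the rules that do not split over cliques can give more efficient estimators than those that do.
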